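# Parity Powers, Finite Factors, and Containment of Monadic Second-Order CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Containment between constraint satisfaction problems (CSPs) is decidable for the logics MMSNP and GMSNP. The CSPs of these logics have $\omega$-categorical templates, and so does every CSP definable in monadic second-order logic (MSO). In this paper containment is shown to be undecidable for MSO-definable CSPs, even if the left-hand problem is fixed and the right-hand problem has a finite template. The left-hand template consists of continuous maps from a profinite space into a finite graph, subject to parity conditions. As applications, we obtain an MSO-definable CSP with no minimal finite factor and no Ramsey template, and we show that containment in 3-colourability is undecidable.

## 1 Introduction

The constraint satisfaction problem of a structure $G$, its *template*, is the class $\mathrm{CSP}(G)$ of finite structures with a homomorphism to $G$. For example, $\mathrm{CSP}(K_3)$ is 3-colourability, while triangle-freeness needs an infinite template. Such problems are usually specified by logical sentences, and a basic task is to decide *containment*: is every yes-instance of one problem a yes-instance of another? Feder and Vardi [11] solved this for the logic MMSNP, and Bourhis and Lutz [5] determined the complexity.

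Later work has tied containment to Ramsey theory. Barsukov, Pinsker and Rydval [1] proved decidability for the larger logic GMSNP by constructing Ramsey templates. Guzmán-Pro [13] showed that a template of a GMSNP problem has a *minimal finite factor*, a single finite structure that determines all finite structures to which the template maps. Klin, Kopczyński, Ochremiak and Toruńczyk [17] used the Ramsey property of $(\mathbb Q,<)$ to decide whether a structure definable over it maps to a given finite one. All these templates are $\omega$-categorical. Bodirsky, Knäuer and Rudolph [3] proved that *every* CSP definable in MSO has an $\omega$-categorical template.

This leaves the question whether containment of an MSO-definable CSP in a CSP with a finite template is decidable. The usual encodings of finite satisfiability do not apply here. A counterexample to such a containment can always be replaced by one of arbitrarily large girth [14], so it cannot be made to contain a grid as a subgraph.

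We answer the question negatively (Theorem 4.3). There is one MSO sentence $\Phi$ about graphs, defining a CSP, such that the problem

> given a finite graph $H$, does every finite model of $\Phi$ map to $H$?

is $\Pi^0_1$-complete.

The template is built from clopen subsets of the profinite space $\{0,1,2\}^{\mathbb N}$, whose measures we regard as 2-adic integers. It sees these measures only modulo 2, and is therefore $\omega$-categorical. A homomorphism to a finite graph, however, may use the entire 2-adic measure, and the valuations of two measures then serve as coordinates of a tiling. Conversely, Ramsey's theorem recovers a tiling from an arbitrary homomorphism. The obvious definition of the resulting CSP counts modulo 2. We remove the counting by showing that minimal obstructions carry a definable linear order.

Several ingredients have precedents. The closest undecidability result is due to Larrauri [18], who reduced tiling problems to the existence of homomorphisms from fixed infinite structures to finite ones. His structures interpret an infinite grid and are not $\omega$-categorical. Colouring by the lowest $p$-adic digits goes back to Rado [19]. Structures that are $\omega$-categorical but have no $\omega$-categorical Ramsey expansion were found by Evans, Hubička and Nešetřil [10]. Recent examples use parity [6] or are finitely bounded and homogeneous [20]. The absence of such an expansion does not by itself give undecidability or an MSO definition. Our ordering lemma builds on the use of depth-first search trees by Blumensath and Courcelle [2].

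## 2 Preliminaries

Graphs are countable, undirected and without loops. We write $G\to H$ if there is a homomorphism from $G$ to $H$, and $\mathrm{CSP}(G)$ for the class of finite graphs that map to $G$. A *finite factor* of $G$ is a finite graph $H$ with $G\to H$. A graph is *$\omega$-categorical* if its automorphism group has finitely many orbits on $n$-tuples for every $n$.

MSO quantifies over vertices and sets of vertices. The logic $\mathrm{MSO}_2$ may also quantify over sets of edges. Neither has counting predicates.

**Definition 2.1.** A *tile system* $\Theta$ consists of a finite set $Q$, an element $q_0\in Q$ and relations $\mathsf{Hor},\mathsf{Ver}\subseteq Q^2$. A *tiling* is a map $\tau\colon\mathbb N^2\to Q$ such that $\tau(0,0)=q_0$ and, for all $i,j$,
$$(\tau(i,j),\tau(i+1,j))\in\mathsf{Hor},\qquad(\tau(i,j),\tau(i,j+1))\in\mathsf{Ver}.$$

**Remark 2.2.** The following facts are standard.

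(a) The existence of a tiling is $\Pi^0_1$-complete [4]. By König's lemma, a tiling exists iff every square $\{0,\dots,n\}^2$ can be tiled.

(b) For finite $H$, compactness shows that $G\to H$ iff $\mathrm{CSP}(G)\subseteq\mathrm{CSP}(H)$.

(c) MSO and $\mathrm{MSO}_2$ can define the transitive closure of a definable binary relation on vertices. Given a definable linear order on a finite set $W$ of vertices, they can also express that a subset of $W$ has odd size.

**Notation 2.3.** Let $\Lambda$ be a finite set. A *labelled graph* has a label from $\Lambda$ on each vertex. Given finite graphs $F_\lambda$ for $\lambda\in\Lambda$, we associate with a labelled graph $G$ an unlabelled graph $G^+$. For each vertex $v$, of label $\lambda$ say, add to $G$ a copy $\{v\}\times F_\lambda$ of $F_\lambda$ and join all its vertices to $v$.

**Lemma 2.4.** *The graphs $F_\lambda$ can be chosen so that, for all triangle-free labelled graphs $G$ and $H$, there is a label-preserving homomorphism from $G$ to $H$ iff $G^+\to H^+$.*

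This is a replacement construction of the usual kind [14]. A proof is given in the Appendix.

## 3 Parity Powers

In this section we introduce our templates and show that their CSPs are definable in MSO.

**Notation 3.1.** Let $X=\{0,1,2\}^{\mathbb N}$ with the product topology. A *cylinder* is the set of all sequences with a given finite prefix. Every clopen set is a finite disjoint union of cylinders.

Let $m$ be the uniform measure, which gives the value $3^{-n}$ to a cylinder whose prefix has length $n$. Since $3$ is invertible in the ring $\mathbb Z_2$ of 2-adic integers, $m(a)\in\mathbb Z_2$ for every clopen set $a$. The *parity* of $a$ is $m(a)\bmod 2$, and $a$ is *odd* if its parity is $1$.

For $a\neq\emptyset$ write $m(a)=2^k u$ with $u$ a unit of $\mathbb Z_2$. The *level* and the *sign* of $a$ are
$$\operatorname{lev}(a)=k\in\mathbb N,\qquad\operatorname{sgn}(a)=u\bmod 4\in\{1,3\}.$$
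We put $\operatorname{lev}(\emptyset)=0$ and $\operatorname{sgn}(\emptyset)=1$.

**Remark 3.2.**

(a) Cylinders are odd and parity is additive. Hence a disjoint union of $j$ cylinders is odd iff $j$ is odd.

(b) A cylinder splits into three cylinders. Hence a partition of a nonempty set into $j$ cylinders can be refined to one into $j+2$ cylinders. In particular, $X$ can be partitioned into any odd number of cylinders.

(c) If $a$ and $a'$ are disjoint, nonempty, and have the same level and sign, then $\operatorname{lev}(a\cup a')=\operatorname{lev}(a)+1$. Indeed, two units that agree modulo $4$ have a sum congruent to $2$ modulo $4$.

**Definition 3.3.** A *scheme* is a finite graph $D$ with the following data.

1. A partition into independent sets $D_\lambda$, called *blocks*, indexed by a finite linearly ordered set $\Lambda$. For $\lambda<\kappa$, each vertex of $D_\lambda$ must have at most one neighbour in $D_\kappa$.
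2. For each $\lambda$, a family $\mathcal O_\lambda$ of subsets of $D_\lambda$, called *tests*. The block $D_\lambda$ itself is always a test, and will not be listed.

The *parity power* $P(D)$ is the following labelled graph. Its vertices of label $\lambda$ are the continuous maps $f\colon X\to D_\lambda$ such that $f^{-1}(O)$ is odd for every $O\in\mathcal O_\lambda$. Two vertices $f,g$ are adjacent iff $f(x)$ and $g(x)$ are adjacent for all $x\in X$. In $\mathrm{CSP}(P(D))$ the labels are ignored.

**Example 3.4.** A block $\{0,1\}^2$ contributes one vertex for each pair $(a,b)$ of clopen sets. Adding the tests $\{z:z_1=1\}$ and $\{z:z_2=1\}$ selects the pairs of odd sets.

**Proposition 3.5.** *Every parity power is $\omega$-categorical.*

*Proof.* There are countably many clopen sets, so $P(D)$ is countable. The parity-preserving homeomorphisms of $X$ act on $P(D)$ by automorphisms.

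View $n$-tuples of vertices as continuous maps $f,g\colon X\to D^n$. Suppose that, for every $z\in D^n$, the fibres $f^{-1}(z)$ and $g^{-1}(z)$ are both empty, or both nonempty and of the same parity. By Remark 3.2(a,b) they can be partitioned into equally many cylinders. Match these cylinders by replacing prefixes, as in Higman's groups [15]. This gives a homeomorphism $\gamma$ with $g\circ\gamma=f$. It maps all sufficiently small cylinders to cylinders, so it preserves parity. Hence there are finitely many orbits on $n$-tuples. ∎

**Definition 3.6.** Let $D$ be a scheme and $G$ a finite labelled graph.

(a) A *solution* is a label-preserving homomorphism $h\colon G\to D$.

(b) A *demand* is a pair $(v,O)$, where $v$ is a vertex of some label $\lambda$ and $O\in\mathcal O_\lambda$. For a set $T$ of demands put $T[h]=\{(v,O)\in T:h(v)\in O\}$.

(c) An *obstruction* is a set $T$ of demands such that $|T|$ is odd and $|T[h]|$ is even for every solution $h$.

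**Proposition 3.7.** *A nonempty finite labelled graph has a label-preserving homomorphism to $P(D)$ iff it has no obstruction.*

*Proof.* Consider the following system over $\mathbb F_2$, with an unknown $y_h$ for each solution $h$ and an equation for each demand $(v,O)$:
$$\sum_{h\,:\,h(v)\in O}y_h=1.\tag{3.1}$$
An obstruction is exactly a set of equations with sum $0=1$. So (3.1) is solvable iff there is no obstruction.

Let $v\mapsto f_v$ be a label-preserving homomorphism to $P(D)$. For each $x\in X$ the map $v\mapsto f_v(x)$ is a solution. Let $X_h$ be the clopen set of points that give the solution $h$. The odd set $f_v^{-1}(O)$ is the disjoint union of the $X_h$ with $h(v)\in O$. Thus the parities of the $X_h$ solve (3.1).

Conversely, let $(y_h)$ solve (3.1) and put $Y=\{h:y_h=1\}$. Any demand $(v,D_\lambda)$ shows that $|Y|$ is odd. Partition $X$ into cylinders $X_h$ for $h\in Y$, and define $f_v(x)=h(v)$ for $x\in X_h$. By (3.1) and Remark 3.2(a), each $f_v$ is a vertex of $P(D)$. Edges are preserved because every $h$ preserves them. ∎

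To express the absence of obstructions without counting, we need a linear order. A depth-first search of a finite connected graph produces a *normal* spanning tree, that is, a rooted spanning tree such that every edge of the graph joins a vertex to one of its ancestors. Let $K_v$ consist of $v$ and its descendants. The *boundary* $\partial v$ is the set of proper ancestors of $v$ with a neighbour in $K_v$. Every edge leaving $K_v$ ends in $\partial v$.

Call a set $W$ of vertices *$q$-thin* if it is closed under ancestors and, for every vertex $u$ and every set $A$, at most $q^{|A|}$ children $v$ of $u$ satisfy $v\in W$ and $\partial v=A$.

**Lemma 3.8.** *From $q$ one can compute an $\mathrm{MSO}_2$ formula $\omega(x,y;\bar Z)$ with the following property. If $W$ is $q$-thin for some normal spanning tree of a finite connected graph, then $\omega$ linearly orders $W$ for some value of the parameters $\bar Z$.*

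The proof is in the Appendix.

**Theorem 3.9.** *From a scheme $D$ one can compute an MSO sentence defining $\mathrm{CSP}(P(D))$.*

*Proof.* (a) *Minimal obstructions are thin.* Let $G$ be a finite connected labelled graph with a normal spanning tree, and let $T$ be an inclusion-minimal obstruction. Write $T_v$ for the set of demands in $T$ whose vertex lies in $K_v$. The set $W=\{v:T_v\ne\emptyset\}$ is closed under ancestors and contains every vertex occurring in $T$. We claim that it is $q$-thin for $q=|D|+1$.

First, $|T_v[h]|\bmod 2$ depends only on the restriction of the solution $h$ to $\partial v$. Indeed, let $h$ and $h'$ agree on $\partial v$. The map $h''$ that equals $h'$ on $K_v$ and $h$ elsewhere is again a solution. Therefore
$$|T_v[h']|-|T_v[h]|=|T[h'']|-|T[h]|\equiv0\pmod 2.$$

Now fix $u$ and $A$, and let $S$ be the set of restrictions of solutions to $A$. Each child $v\in W$ of $u$ with $\partial v=A$ determines a vector
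$$w_v=\bigl((h|_A\mapsto|T_v[h]|),\ |T_v|\bigr)\in\mathbb F_2^{S}\times\mathbb F_2.$$
These vectors are linearly independent. If a nonempty subfamily had sum zero, we could remove the corresponding sets $T_v$ from $T$. They are disjoint and nonempty, so the result would be a smaller obstruction.

Hence there are at most $|D|^{|A|}+1$ such children. If there is at least one, then $u\in A$, and this bound is at most $q^{|A|}$.

(b) *A definition in $\mathrm{MSO}_2$.* A solution can be coded by $|D|$ vertex sets, and a set of demands by one vertex set for each test of each block. Let $\psi$ state that in no connected component are there $T$, $W$ and $\bar Z$ such that

- $\omega(-,-;\bar Z)$ is a linear order on $W$;
- $W$ contains every vertex occurring in $T$;
- $T$ is an obstruction of the component.

Given the first two conditions, the third is expressible by Remark 2.2(c). By (a) and Lemma 3.8, such $T,W,\bar Z$ exist iff the component has an obstruction. By Proposition 3.7, a finite labelled graph therefore satisfies $\psi$ iff it has a label-preserving homomorphism to $P(D)$.

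(c) *Removing edge quantifiers.* We pass to a sparse quotient, where edge sets can be coded by vertex sets as in [7]. Let $G$ be labelled so that adjacent vertices have different labels. By induction on $\kappa$, define $\approx$ on the vertices of label $\kappa$ to be the least equivalence that relates $v$ and $v'$ whenever they have neighbours $u\approx u'$ of some label $\lambda<\kappa$. This takes at most $|\Lambda|$ nested transitive closures, so $\approx$ is MSO-definable from the labelling.

In $P(D)$ every vertex has at most one neighbour of each larger label. By induction, a label-preserving homomorphism from $G$ to $P(D)$ is constant on $\approx$-classes. So one exists iff $G/{\approx}$ satisfies $\psi$.

By construction, every vertex of $G/{\approx}$ also has at most one neighbour of each larger label. An edge is thus determined by its endpoint of smaller label and the label of its other endpoint. A set of edges can therefore be coded by $|\Lambda|$ sets of vertices. Vertex sets of $G/{\approx}$ correspond to $\approx$-closed vertex sets of $G$. Consequently, "$G/{\approx}$ satisfies $\psi$" is an MSO property of the labelled graph $G$.

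Finally, quantify existentially over labellings in which adjacent vertices have different labels. This defines $\mathrm{CSP}(P(D))$, because every homomorphism to $P(D)$ induces such a labelling. All steps are effective. ∎

## 4 Undecidability of Containment

We first express the tiling problem as a problem about colouring pairs of clopen sets. In Section 4.2 we turn these colourings into homomorphisms from a fixed parity power.

### 4.1 Colourings and tilings

Fix a tile system $\Theta$ and put $C=\{1,3\}\times\{0,1\}\times Q$. A *colouring* assigns to each pair $(a,b)$ of clopen sets a colour
$$c(a,b)=(s(a,b),\,e(a,b),\,t(a,b))\in C.$$
An ordered pair $(a,a')$ is a *twin pair* for $c$ if $e(a,a')=1$ and $s(a,a)=s(a',a')$.

**Definition 4.1.** A colouring is *valid* if it satisfies the following rules. In (V1)–(V3), $a,a',b,b'$ range over clopen sets with $a\cap a'=\emptyset=b\cap b'$.

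- **(V0)** If $a$ and $b$ are odd, then $e(a,b)=1$ and $t(a,b)=q_0$.
- **(V1)** If $(a,a')$ is a twin pair, then $(t(a,b),t(a\cup a',b))\in\mathsf{Hor}$.
- **(V2)** If $(b,b')$ is a twin pair, then $(t(a,b),t(a,b\cup b'))\in\mathsf{Ver}$.
- **(V3)** If $(a,a')$ and $(b,b')$ are twin pairs and $e(a,b)=1$, then $e(a\cup a',b\cup b')=1$.

**Proposition 4.2.** *A valid colouring exists iff $\Theta$ has a tiling.*

*Proof.* (a) Let $\tau$ be a tiling. Put
$$s(a,b)=\operatorname{sgn}(a),\qquad t(a,b)=\tau(\operatorname{lev}(a),\operatorname{lev}(b)),$$
and let $e(a,b)=1$ iff $a$ and $b$ are nonempty and have the same level. Odd sets are nonempty and have level $0$, which gives (V0). If $(a,a')$ is a disjoint twin pair, then $a\cup a'$ is nonempty and has level $\operatorname{lev}(a)+1$ by Remark 3.2(c). This gives (V1)–(V3).

(b) Let $c$ be valid and fix $n$. Let $p_k$ be the cylinder with prefix $0^k1$. These sets are odd and pairwise disjoint. For finite $I\subseteq\mathbb N$ put $p_I=\bigcup_{k\in I}p_k$, and write $I<J$ if $\max I<\min J$.

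For $1\le k,l\le2^n$, colour each $k$-subset $I$ of $\mathbb N$ by $c(p_I,p_I)$. Colour each $(k+l)$-subset by $c(p_I,p_J)$, where $I$ consists of its first $k$ elements and $J$ of the remaining $l$. By Ramsey's theorem there is an infinite set $N$ homogeneous for all these finitely many colourings. Thus, for nonempty $I,J\subseteq N$ of size at most $2^n$,

- $c(p_I,p_I)$ depends only on $|I|$;
- if $I<J$, then $c(p_I,p_J)$ depends only on $|I|$ and $|J|$.

All index sets below are subsets of $N$.

(c) We claim that $(p_I,p_J)$ is a twin pair whenever $I<J$ and $|I|=|J|=2^i\le2^n$. The condition on $s$ holds by homogeneity. We prove $e(p_I,p_J)=1$ by induction on $i$.

For $i=0$ this is (V0). For $i>0$, split $I$ and $J$ into halves $I_1<I_2<J_1<J_2$. By induction, $(p_{I_1},p_{I_2})$ and $(p_{J_1},p_{J_2})$ are twin pairs, and $e(p_{I_1},p_{J_1})=1$. Rule (V3) gives $e(p_I,p_J)=1$.

(d) For $i,j\le n$ define
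$$\tau(i,j)=t(p_I,p_J),\qquad\text{where }I<J,\quad|I|=2^i,\quad|J|=2^j.$$
This is well defined by (b), and $\tau(0,0)=q_0$ by (V0).

For $i<n$, choose $I_1<I_2<J$ of sizes $2^i,2^i,2^j$. By (c), rule (V1) applies to $(a,a',b,b')=(p_{I_1},p_{I_2},p_J,\emptyset)$ and gives $(\tau(i,j),\tau(i+1,j))\in\mathsf{Hor}$.

For $j<n$, choose $I<J_1<J_2$ of sizes $2^i,2^j,2^j$. Rule (V2) applies to $(p_I,\emptyset,p_{J_1},p_{J_2})$ and gives $(\tau(i,j),\tau(i,j+1))\in\mathsf{Ver}$.

Hence every square can be tiled, and Remark 2.2(a) yields a tiling. ∎

### 4.2 The main theorem

**Theorem 4.3.** *There is an $\omega$-categorical graph $\mathbb G$ such that $\mathrm{CSP}(\mathbb G)$ is definable in MSO and the set of finite graphs $H$ with $\mathrm{CSP}(\mathbb G)\subseteq\mathrm{CSP}(H)$ is $\Pi^0_1$-complete.*

*Proof.* (a) *A fixed scheme.* Let $B=\{0,1\}^2$, so that continuous maps $X\to B$ are pairs of clopen sets. We describe the instances of the rules by two further sets.

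Let $E_0=\{0,1\}^2$ with the two tests of Example 3.4. Put $n_0=1$ and let $\pi_{0,1}\colon E_0\to B$ be the identity.

Let $E_1=\{0,1,2\}^2$ with no additional tests. A continuous map $f\colon X\to E_1$ is the same as a quadruple $(a,a',b,b')$ of clopen sets with $a\cap a'=\emptyset=b\cap b'$. Here $a,a'$ are the sets on which the first coordinate of $f$ is $1,2$, and $b,b'$ are those for the second coordinate. Rules (V1)–(V3) refer to the colours of $n_1=10$ pairs:
$$\begin{gathered}(a,a),\ (a',a'),\ (a,a'),\ (b,b),\ (b',b'),\ (b,b'),\\(a,b),\ (a\cup a',b),\ (a,b\cup b'),\ (a\cup a',b\cup b').\end{gathered}$$
The $i$-th pair is $\pi_{1,i}\circ f$ for a fixed map $\pi_{1,i}\colon E_1\to B$.

The scheme $D$ has the blocks $B$ and $E_\rho\times\{i\}$, taken disjoint, for $\rho\in\{0,1\}$ and $0\le i\le n_\rho$. The block $E_\rho\times\{i\}$ has label $(\rho,i)$ and inherits the tests of $E_\rho$. For $z\in E_\rho$ and $i\ge1$, join $(z,i)$ to $(z,0)$ and to $\pi_{\rho,i}(z)$. List the blocks with $i=0$ first and $B$ last. Then Definition 3.3 is satisfied. Note that $D$ does not depend on $\Theta$.

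(b) *The targets.* Given $\Theta$, let $R_0\subseteq C$ be the set of colours that satisfy the conclusion of (V0). Let $R_1\subseteq C^{10}$ be the set of tuples that satisfy (V1)–(V3) when read as colours of the ten pairs above.

Define a finite labelled graph $H_\Theta$ as follows. The colours in $C$ are vertices with the label of $B$. For $r\in R_\rho$ and $0\le i\le n_\rho$ there is a vertex $(r,i)$ of label $(\rho,i)$. For $i\ge1$, join $(r,i)$ to $(r,0)$ and to the colour $r_i$.

A label-preserving homomorphism $P(D)\to H_\Theta$ restricts to a colouring $c$ of pairs. If it sends $(f,0)$ to $(r,0)$, then it must send $(f,i)$ to $(r,i)$, and hence $\pi_{\rho,i}\circ f$ to $r_i$. So $c$ is valid.

Conversely, a valid colouring $c$ extends to such a homomorphism. Send $(f,i)$ to $(r,i)$, where $r$ is the tuple of colours of the pairs $\pi_{\rho,j}\circ f$. By Proposition 4.2, a label-preserving homomorphism therefore exists iff $\Theta$ has a tiling.

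(c) *Removing labels.* Both $P(D)$ and $H_\Theta$ are bipartite, with the vertices of labels $(\rho,i)$, $i\geq 1$, on one side. Put $\mathbb G=P(D)^+$. Lemma 2.4 and Remark 2.2(b) give
$$\mathrm{CSP}(\mathbb G)\subseteq\mathrm{CSP}(H_\Theta^+)\iff\Theta\text{ has a tiling}.$$
Since $H_\Theta^+$ is computable from $\Theta$, the containment problem is $\Pi^0_1$-hard.

(d) *Definability.* The graph $D^+$ is again a scheme. Its new blocks are $D_\lambda\times\{y\}$ for $y\in F_\lambda$. They inherit the tests of $D_\lambda$ and are listed before the old blocks. A vertex of $P(D^+)$ in such a block is a pair $(f,y)$, where $f$ is a vertex of $P(D)$ of label $\lambda$. Its neighbours are $f$ and the pairs $(f,y')$ with $y'$ adjacent to $y$. Thus $P(D^+)\cong\mathbb G$.

By Proposition 3.5 and Theorem 3.9, $\mathbb G$ is $\omega$-categorical and its CSP is MSO-definable. In particular the CSP is decidable. A failure of containment is witnessed by a finite graph, so the containment problem lies in $\Pi^0_1$. ∎

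## 5 Applications

A finite graph $M$ is a *minimal finite factor* of $G$ if, for all finite $H$, we have $G\to H$ iff $M\to H$. The existence of $M$ makes the set of finite factors of $G$ decidable. Hence the result of [13] does not extend from GMSNP to MSO.

**Corollary 5.1.** *There is an MSO-definable CSP whose templates have no minimal finite factor.*

Nor can the templates provided by [3] always be chosen to be Ramsey. We use the theorem of Kechris, Pestov and Todorcevic [16] that the automorphism group of a countable homogeneous ordered Ramsey structure has a fixed point in every nonempty compact Hausdorff space on which it acts continuously.

**Corollary 5.2.** *No template of $\mathrm{CSP}(\mathbb G)$ is a reduct of an $\omega$-categorical homogeneous ordered Ramsey structure.*

*Proof.* Let $G$ be such a template and $\Gamma$ the automorphism group of the Ramsey structure. For finite $H$, the homomorphisms $G\to H$ form a closed subspace of $H^G$ on which $\Gamma$ acts continuously. If there is a homomorphism, there is therefore one that is constant on $\Gamma$-orbits. So $G\to H$ iff the finite quotient $G/\Gamma$, possibly with loops, maps to $H$. This is decidable, contrary to Theorem 4.3. ∎

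We can also fix the right-hand side of the containment and vary the left.

**Theorem 5.3.** *From a tile system $\Theta$ one can compute an MSO sentence defining a CSP of graphs, such that all its finite models are 3-colourable iff $\Theta$ has a tiling.*

*Proof.* The standard reduction from satisfiability to 3-colourability [12] provides, for every $R\subseteq\{0,1\}^n$ with $n\ge2$, a computable finite *gadget* graph with distinguished vertices $o_0,o_1,o_2,x_1,\dots,x_n$. The edges among these vertices are the triangle $o_0o_1o_2$ and the edges $x_io_2$. An assignment of $0$ and $1$ to the $x_i$ extends to a 3-colouring with $o_j\mapsto j$ iff it belongs to $R$.

Let $H=H_\Theta^+$. Identify its vertices with distinct words in $\{0,1\}^k$, and let $R\subseteq\{0,1\}^{2k}$ be its edge relation. Let $G$ be a graph with linearly ordered labels in which adjacent vertices have different labels. Form $G^H$ from one triangle $o_0o_1o_2$ and vertices $(v,i)$, for $v\in G$ and $1\le i\le k$, each joined to $o_2$. For every edge $uv$, with $u$ of smaller label, add a copy of the gadget on this triangle and the terminals
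$$(u,1),\dots,(u,k),(v,1),\dots,(v,k).$$
Then $G^H$ is 3-colourable iff $G\to H$.

Apply this construction to the scheme $E=D^+$ from Theorem 4.3. The graph $E^H$ is a scheme with the following blocks, in this order.

1. For $\lambda<\kappa$ and each undistinguished gadget vertex $y$, the copies of $y$ belonging to edges between the blocks $\lambda$ and $\kappa$ of $E$, if there are any. Tests are pulled back from both blocks.
2. For each $\lambda$ and $i$, the vertices $(v,i)$ with $v$ in block $\lambda$, with the tests of that block.
3. The three singletons $\{o_j\}$.

A continuous map from $X$ to the set of edges between two blocks, passing the pulled-back tests, is exactly an edge of $P(E)$ between the corresponding labels. Hence $P(E^H)\cong P(E)^H$. This graph is 3-colourable iff $\mathbb G\to H$, that is, iff $\Theta$ has a tiling. Theorem 3.9 and Remark 2.2(b) complete the proof. ∎

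## 6 Conclusions and Future Work

We have shown that containment of an MSO-definable CSP in a CSP with a finite template is undecidable, already for graphs and with either side fixed. Parity powers retain one bit of a 2-adic measure, but their finite factors can depend on all of it.

Our sentences use several alternations of set quantifiers, whereas MMSNP and GMSNP are existential. The least number of alternations at which undecidability appears remains to be determined.

The reduction also depends on prescribing the finite target. It does not settle whether one can decide if the graphs in a given MSO-definable CSP have bounded chromatic number.

## References

1. Barsukov, A., Pinsker, M., Rydval, J.: Containment and FO-rewritability for Guarded Monotone Strict NP. arXiv:2310.01254
2. Blumensath, A., Courcelle, B.: Monadic second-order definable graph orderings. Log. Methods Comput. Sci. 10(1) (2014)
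3. Bodirsky, M., Knäuer, S., Rudolph, S.: Datalog-expressibility for monadic and guarded second-order logic. In: Proc. ICALP'21. arXiv:2010.05677
4. Börger, E., Grädel, E., Gurevich, Y.: The Classical Decision Problem. Springer (1997)
5. Bourhis, P., Lutz, C.: Containment in monadic disjunctive Datalog, MMSNP, and expressive description logics. In: Proc. KR'16. arXiv:2010.11842
6. Brenner, S., Hubička, J., Jahel, C., Nešetřil, J.: Parity obstructions to precompact Ramsey expansions. arXiv:2611.38698
7. Courcelle, B.: The monadic second-order logic of graphs XIV: uniformly sparse graphs and edge set quantifications. Theor. Comput. Sci. 299, 1–36 (2003)
8. Courcelle, B., Engelfriet, J.: Graph Structure and Monadic Second-Order Logic. Cambridge University Press (2012)
9. Erdős, P.: Graph theory and probability. Canad. J. Math. 11, 34–38 (1959)
10. Evans, D.M., Hubička, J., Nešetřil, J.: Automorphism groups and Ramsey properties of sparse graphs. Proc. London Math. Soc. 119, 515–546 (2019)
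11. Feder, T., Vardi, M.Y.: The computational structure of monotone monadic SNP and constraint satisfaction. SIAM J. Comput. 28, 57–104 (1998)
12. Garey, M.R., Johnson, D.S., Stockmeyer, L.: Some simplified NP-complete graph problems. Theor. Comput. Sci. 1, 237–267 (1976)
13. Guzmán-Pro, S.: GMSNP and finite structures. arXiv:2406.13529
14. Hell, P., Nešetřil, J.: Graphs and Homomorphisms. Oxford University Press (2004)
15. Higman, G.: Finitely Presented Infinite Simple Groups. Notes on Pure Mathematics 8, Australian National University (1974)
16. Kechris, A.S., Pestov, V.G., Todorcevic, S.: Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups. Geom. Funct. Anal. 15, 106–189 (2005)
17. Klin, B., Kopczyński, E., Ochremiak, J., Toruńczyk, S.: Locally finite constraint satisfaction problems. In: Proc. LICS'15
18. Larrauri, A.: Ineffectiveness for search and undecidability of PCSP meta-problems. In: Proc. FOCS'25
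19. Rado, R.: Studien zur Kombinatorik. Math. Z. 36 (1933)
20. A counterexample to the Ramsey expansion conjecture. Preprint, arXiv:2612.28215

## Appendix: Detailed Proofs

*Proof of Lemma 2.4.* There are finite graphs of arbitrarily large girth and chromatic number [9]. Write $\Lambda=\{1,\dots,r\}$. Choose connected, triangle-free, non-bipartite graphs $F_1,\dots,F_r$ such that, for $i<j$, both the girth and the chromatic number of $F_j$ exceed $|F_i|$. Then $F_j\not\to F_i$ by the chromatic number. Also $F_i\not\to F_j$, since the image would be a forest.

A label-preserving homomorphism $G\to H$ clearly extends to $G^+\to H^+$. Conversely, let $g\colon G^+\to H^+$ be a homomorphism, and let $v\in G$ have label $\lambda$. Then $F_\lambda$ maps into the subgraph induced on the neighbourhood of $g(v)$.

The neighbourhood of an added vertex of $H^+$ is a star. Since $F_\lambda$ is not bipartite, $g(v)$ lies in $H$, with label $\kappa$ say. As $H$ is triangle-free, the neighbourhood of $g(v)$ consists of a copy of $F_\kappa$ and isolated vertices. Hence $F_\lambda\to F_\kappa$, which forces $\lambda=\kappa$. So $g$ restricts to a label-preserving homomorphism $G\to H$. ∎

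*Proof of Lemma 3.8.* (a) The first parameters are the root and the edge set of the tree. From them one defines the ancestor relation (see [8]) and the relation $a\in\partial v$. The boundaries of the children of $u$ are subsets of the path from the root to $u$. They are therefore linearly ordered by a definable lexicographic order.

Call siblings *equivalent* if they have the same boundary. The next parameter is a set $\mathit{Rep}$ containing exactly one *representative* of each equivalence class. Representatives need not lie in $W$.

(b) For $a\in\partial v$ define a descending path $v=v_0,v_1,\dots$, maintaining $a\in\partial v_i$. If $v_i$ is adjacent to $a$, stop. Otherwise some child of $v_i$ has $a$ in its boundary. Among the boundaries of such children take the least, and let $v_{i+1}$ be the representative child with that boundary.

The path ends at a neighbour $x$ of $a$. Let $\varepsilon(v,a)$ be the edge $ax$. With $a$ as a free variable, each step of the path is definable. By Remark 2.2(c), so is $\varepsilon$.

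(c) The map $\varepsilon$ is injective on pairs $(v,a)$ with $v\notin\mathit{Rep}$. The edge determines $a$, its endpoint nearer to the root, and also $x$. All vertices of the path after $v$ are representatives. Hence $v$ is the first non-representative on the way from $x$ to the root.

(d) For each non-root vertex $v\in W\setminus\mathit{Rep}$ choose a *code* $\gamma_v\colon\partial v\to\{1,\dots,q\}$, so that distinct equivalent siblings have distinct codes. This is possible because $W$ is $q$-thin. By (c), there is a colouring of the edges with $q$ colours in which each $\varepsilon(v,a)$ has colour $\gamma_v(a)$. Its colour classes are the last parameters. The codes are now definable.

(e) Order the siblings in $W$ first by their boundaries. Within an equivalence class, put the representative first if it lies in $W$, and order the others lexicographically by their codes. This is a definable linear order on each set of siblings in $W$.

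For $x,y\in W$, let $\omega(x,y;\bar Z)$ hold if $x$ is a proper ancestor of $y$, or if $x\in K_v$ and $y\in K_{v'}$ for siblings $v,v'$ with $v$ before $v'$. These siblings lie in $W$, because $W$ is closed under ancestors. Thus $\omega$ defines the preorder traversal of the ordered tree $W$, which is a linear order. The formula depends only on $q$. ∎
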